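\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip,algorithm}
\usepackage[noend]{algpseudocode}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\SF}{\mathrm{SF}}
\newcommand{\MST}{\mathrm{MST}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Breaking the Barrier of 2 at High Connectivity:\\
$1+o(1)$ Approximation for Generalized Steiner Network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Generalized Steiner Network problem asks for a cheapest multiset of edges that joins each pair of vertices $u,v$ by $r_{uv}$ edge-disjoint paths. It is the version of survivable network design in which an edge may be bought several times. Steiner Forest is the case $r_{uv}\in\{0,1\}$.

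Jain gave a $2$-approximation in 1998. This factor was recently lowered for Steiner Forest, and it is known to tend to $1$ when all pairs have the same large requirement. For non-uniform requirements it has stood, even when every positive requirement exceeds a large constant.

We give a deterministic algorithm whose cost is at most $1+\eps$ times the value of the cut relaxation, plus the cost of $O_\eps(1)$ Steiner forests. If every positive requirement is at least $k$, the approximation factor is $1+\widetilde O(k^{-1/4})$, regardless of the size of the graph and the spread of the requirements. We also obtain a $1.999$-approximation for every instance with no requirement in a fixed finite range $\{2,\dots,k_0-1\}$. The main tool is a $(1+\eps)$-spanner for general metrics whose long edges are incident to few vertices.
\end{abstract}

\section{Introduction}

In the Generalized Steiner Network problem, the input is a graph $G=(V,E)$ with costs $c:E\to\mathbb{Q}_{\ge0}$ and an integer requirement $r_{uv}\ge0$ for each pair of vertices. A solution buys $z_e\in\mathbb{Z}_{\ge 0}$ copies of each edge so that each pair $u,v$ is joined by $r_{uv}$ edge-disjoint paths. The goal is to minimize $c(z)=\sum_e c_ez_e$. The standard relaxation is
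\[
\LP=\min\bigl\{c(x): x\ge0,\ x(\partial S)\ge f(S)\ \text{for all } S\subseteq V\bigr\},
\qquad f(S)=\max_{u\in S,\,v\notin S}r_{uv},
\]
where $\partial S$ is the set of edges leaving $S$. We write $\SF$ for the value of this relaxation when every positive requirement is replaced by $1$. This is the Steiner Forest relaxation for the same pairs.

Agrawal, Klein, and Ravi~\cite{AKR} studied the problem in this form. They obtained a factor of $2$ for Steiner Forest and $O(\log r_{\max})$ in general. Jain~\cite{Jain} later achieved a factor of $2$ for all requirements. Ahmadi, Gholami, Hajiaghayi, Jabbarzade, and Mahdavi~\cite{AGHJM} broke this barrier for Steiner Forest with a $(2-10^{-11})$-approximation, and Gupta and Traub~\cite{GT} improved the factor to $1.994$. The natural next question is whether the barrier also falls for higher connectivity.

The answer is known in the uniform case, where $r_{uv}=k$ for all pairs. Pritchard~\cite{Pri} conjectured a factor of $1+O(1/k)$. Karlin, Klein, Oveis Gharan, and Zhang~\cite{KKOZ} achieved $1+O(1/\sqrt k)$, and Hershkowitz, Klein, and Zenklusen~\cite{HKZ} proved the conjecture, together with a hardness of $1+\Omega(1/k)$. These methods depend on all cuts having the same requirement. To our knowledge, no constant lower bound on the positive requirements was known to give a factor below $2$ in the non-uniform case.

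We show that, up to a factor of $1+\eps$, the integrality gap is at most the cost of a bounded number of Steiner forests.

\begin{theorem}\label{thm:main}
For every $\eps\in(0,\frac12]$, a deterministic algorithm running in time polynomial in the input size and $\log(1/\eps)$ finds a solution of cost at most
\[
(1+\eps)\,\LP+O\bigl(\eps^{-3}\log^2(1/\eps)\bigr)\,\SF .
\]
In particular, if every positive requirement is at least $k\ge2$, it finds a solution of cost at most $\bigl(1+O(k^{-1/4}\sqrt{\log k})\bigr)\LP$.
\end{theorem}

Combining this with the result for Steiner Forest, we can also allow requirements equal to $1$.

\begin{theorem}\label{thm:hybrid}
There is a constant $k_0$ such that Generalized Steiner Network has a polynomial-time $1.999$-approximation on all instances with no requirement in $\{2,\dots,k_0-1\}$.
\end{theorem}

Both results rest on a bound in terms of $\MST$, the cost of a minimum spanning tree on the terminals in the shortest-path metric. A terminal is a vertex with some positive requirement.

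\begin{theorem}\label{thm:mst}
For every $\eps\in(0,\frac12]$, a solution of cost at most
$(1+\eps)\LP+O\bigl(\eps^{-1}\log^2(1/\eps)\bigr)\MST$
can be found deterministically in time polynomial in the input size and $\log(1/\eps)$. If the pairs with positive requirement form a connected graph on the terminals, and all these requirements are at least $k\ge2$, the approximation factor is $1+O(\log k/\sqrt k)$.
\end{theorem}

The second statement covers the classical model of connectivity types, $r_{uv}=\min(r_u,r_v)$~\cite{GB}.

These results do not break the barrier on every instance. Requirements between $2$ and $k_0-1$ remain open, and we do not improve the factor for Steiner Forest itself. Our rates in $k$ do not match the lower bound of $1+\Omega(1/k)$. Parallel copies are essential: without them, the integrality gap is still $2$ for arbitrarily large $k$ (Appendix~\ref{app}).

\paragraph{Other related works.}
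Karger's randomized rounding~\cite{Kar} gives a factor tending to $1$ when every cut has a requirement much larger than $\log |V|$. For uniform requirements without parallel copies, \cite{HKZ} round the relaxation at no extra cost while losing only a constant amount of connectivity. Fu, Klein, and Koh~\cite{FKK} recently rounded fractional $3$-edge-connectivity to integral $2$-edge-connectivity at no extra cost. Hommelsheim and Kollenberg~\cite{HK} obtained a factor below $2$ for $2$-edge-connected spanning subgraphs when the edge costs have bounded ratio.

\section{Algorithms and Intuition}

An extreme point of the relaxation has $O(n)$ nonzero edges, where $n$ is the number of terminals. Rounding all of them up adds one copy of each. When requirements are large, a spanning tree costs little compared with $\LP$, so this would suffice if the support were about as cheap as a spanning tree. However, the support may contain $n$ very long edges.

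We therefore move the long edges to a small set of vertices, called \emph{hubs}, before taking an extreme point. The number of long edges in the support is then proportional to the number of hubs. This is done by \textsc{HubRound}, which proves Theorem~\ref{thm:mst}.

When the demand pairs form many separate groups, a spanning tree on all terminals may be too expensive. The procedure \textsc{Cluster} splits the terminals into parts that have cheap spanning trees and can be solved independently. The split loses $K$ units of connectivity, which we restore with $K$ copies of a Steiner forest.

\begin{algorithm}[H]
\caption{Main Algorithm}\label{alg:main}
\begin{algorithmic}[1]
\Procedure{Main}{$G,r,\eps$}\Comment{$\eps=2^{-h}$ with $h\ge7$}
\State $K\gets\eps^{-3}h^2$, and $r^-_{uv}\gets\max(r_{uv}-K,0)$ for all pairs
\State $F_0\gets$ a Steiner forest of cost at most $2\,\SF$ for the pairs with $r_{uv}>0$
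\State $\mathcal X\gets\textsc{Cluster}(G,r,K,\eps)$
\State \Return $K\cdot F_0+\sum_{X\in\mathcal X}\textsc{HubRound}(X,r^-,\eps)$
\EndProcedure
\end{algorithmic}
\end{algorithm}

\subsection{Overview of Techniques}

\paragraph{Hub spanners.}
An edge of length about $L$ can be moved to an $\eps L$-net at relative cost $O(\eps)$. Using the whole net at every scale is too expensive: on $n$ equally spaced points of a line, it costs $\Omega(n\log n)$. But a line needs no long edges, because its short edges already give exact distances. We create hubs only where the edges chosen so far fail to approximate a distance.

To count the hubs, we maintain a tree that passes near every terminal. Where hubs are needed, this tree has a branch that can be trimmed or a detour that can be shortened. The hubs are paid for by the decrease in its length. The construction is a variant of the greedy spanner~\cite{ADDJS}. Charging to a decreasing potential derived from the spanning tree is familiar from the analysis of light spanners~\cite{CW,LS}. Here we charge vertices instead of edges, so the bound holds in every metric.

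\paragraph{Rounding on hubs.}
We treat one length scale at a time and hold the other scales fixed. Jain's uncrossing argument~\cite{Jain} bounds the support by twice the number of hubs. We keep the integer parts, move the fractional parts to a sparser set of hubs, and repeat.

\paragraph{Clustering.}
The classes of vertices that are $K$-connected in the fractional solution are called \emph{cores}. A core may send flow through another core and use its edges for free, so solving the cores separately could pay twice for those edges. We merge cores using the prize-collecting clustering of Bateni, Hajiaghayi, and Marx~\cite{BHM}. Afterwards, paying for passage through other parts costs only an $\eps$ fraction of the path length. The analysis repeatedly removes a well-connected set with small boundary, an idea also used for packing Steiner forests by Chekuri and Shepherd~\cite{CS}.

\section{Preliminaries}

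\paragraph{Graph Notation.}
We identify a nonnegative vector $x$ with a capacitated graph, and write $\lambda_x(u,v)$ for its minimum $u$--$v$ cut value. Thus $x$ is feasible exactly when $\lambda_x(u,v)\ge r_{uv}$ for all pairs. Note that $\lambda_{x+y}\ge\lambda_x+\lambda_y$. \emph{Splitting off} two edges $us$ and $sv$ replaces them by $uv$, which is discarded if it is a loop. This operation increases no cut.

\paragraph{Known Results.}
We use the following published results.
\begin{enumerate}
\item[(R1)] \cite{AKR,GW} A Steiner forest of cost at most twice the value of its cut relaxation can be found in polynomial time.
\item[(R2)] \cite{Jain} A Generalized Steiner Network solution of cost at most $2\,\LP$ can be found in polynomial time.
\item[(R3)] \cite{Lov} In a multigraph with all degrees even, the edges at any vertex $s$ can be paired and split off without changing the edge-connectivity between any two other vertices.
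\item[(R4)] \cite{GH} For every capacitated graph there is a tree on its vertices with the following property. Give each tree edge the capacity of the cut that its removal defines. Then $\lambda(u,v)$ is the least weight on the tree path from $u$ to $v$.
\item[(R5)] \cite{GT} Steiner Forest has a polynomial-time $1.994$-approximation.
\end{enumerate}
We apply (R3) to a rational vector by scaling its entries to even integers. Every linear program below can be solved to an optimal vertex in polynomial time, using minimum cuts for separation.

\paragraph{Problem-Specific Notation.}
We assume that $G$ is connected. Edges of cost zero can be bought $r_{\max}$ times and contracted. By (R3), we can split off every non-terminal without increasing $\LP$ or $\SF$. A solution in the metric closure can be routed along shortest paths of $G$ at the same cost. Hence, after scaling, we assume that $V$ is the set of terminals and that $G$ is complete, with costs given by a metric $d$ with positive integer distances.

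For $X\subseteq V$, let $\MST(X)$ be the cost of a minimum spanning tree on $X$. Let $\LP_X(r)$ be the value of the relaxation that uses only the edges and the pairs inside $X$. A set is \emph{$\rho$-separated} if all its pairwise distances exceed $\rho$. From now on, $\eps=2^{-h}$ for an integer $h\ge7$.

\begin{lemma}[Sparse support]\label{lem:sparse}
Fix a vector $w\ge0$ and a set $E'$ of edges with both ends in $N\subseteq V$. Every vertex of the polyhedron $\{x\in\mathbb R_{\ge0}^{E'}: x+w\text{ is feasible}\}$ has at most $2|N|$ nonzero entries.
\end{lemma}
\begin{proof}
This is Jain's argument~\cite{Jain}, which does not need integral right-hand sides. Let $g(S)=f(S)-w(\partial S)$. The function $f$ is weakly supermodular, and subtracting a cut function preserves this property. That is, for all $A,B$,
\[
g(A)+g(B)\le\max\{g(A\cap B)+g(A\cup B),\ g(A\setminus B)+g(B\setminus A)\}.
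\]
Let $x$ be a vertex. Call $S$ tight if $x(\partial S)=g(S)$, and let $\chi_S$ be the incidence vector of $\partial S$ on the support of $x$. Suppose $A$ and $B$ are tight, and let $A',B'$ be the pair of sets that attains the maximum above. Since $\chi_{A'}+\chi_{B'}\le\chi_A+\chi_B$, both $A'$ and $B'$ are tight, and $\chi_{A'}+\chi_{B'}=\chi_A+\chi_B$.

Let $\mathcal L$ be a maximal laminar family of tight sets. Say that two sets overlap if they intersect and neither contains the other. Suppose some tight $A$ has $\chi_A$ outside the span of $\{\chi_S:S\in\mathcal L\}$, and choose one that overlaps the fewest members of $\mathcal L$. By maximality, it overlaps some $B\in\mathcal L$. Then $\chi_{A'}$ or $\chi_{B'}$ is outside the span, and both $A'$ and $B'$ overlap fewer members of $\mathcal L$ than $A$. This is a contradiction.

So $\mathcal L$ spans all tight constraints. The vector $\chi_S$ depends only on $S\cap N$, and a laminar family on $N$ has at most $2|N|$ members. Since $x$ is a vertex, the size of its support equals the rank of the tight constraints.
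\end{proof}

\section{Hub Spanners}\label{sec:hubs}

Fix $X\subseteq V$ with $|X|\ge2$. Let $J$ be the least integer such that $2^J$ is at least the diameter of $X$. For each \emph{scale} $j\ge0$, put $L_j=2^j$ and $\delta_j=\eps L_j$.

\subsection{Algorithm}

We write $d_H$ for the shortest-path distance in the graph $H$ under construction.

\begin{algorithm}[H]
\caption{Hub Spanner}\label{alg:hubs}
\begin{algorithmic}[1]
\Procedure{Hubs}{$X,\eps$}
\State $H\gets$ a minimum spanning tree on $X$
\For{$j=0,\dots,J$}
\State Call $\{u,v\}$ \emph{stretched} if $L_j/2<d(u,v)\le L_j$ and $d_H(u,v)>d(u,v)+40\delta_j$
\State $B_j\gets$ the set of vertices that belong to a stretched pair
\State $N_j\gets$ a maximal $5\delta_j$-separated subset of $B_j$
\State Add to $H$ every edge $ab$ with $a,b\in N_j$ and $d(a,b)\le2L_j$
\EndFor
\State \Return $H,N_0,\dots,N_J$
\EndProcedure
\end{algorithmic}
\end{algorithm}

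\subsection{Properties of the Spanner}

\begin{lemma}\label{lem:stretch}
At the end of scale $j$, every pair that was stretched at this scale satisfies $d_H(u,v)\le d(u,v)+30\delta_j$. Every pair with $d(u,v)\le L_j$ satisfies $d_H(u,v)\le(1+80\eps)d(u,v)$.
\end{lemma}
\begin{proof}
We use induction on $j$. Let $\{u,v\}$ be stretched, and choose $u',v'\in N_j$ within distance $5\delta_j$ of $u$ and $v$, respectively. We have $5\delta_j\le L_j/2$ and $1+80\eps\le2$. So either $u=u'$ or the induction hypothesis applies, and in both cases $d_H(u,u')\le10\delta_j$. The same holds for $v$ and $v'$. Moreover, $d(u',v')\le d(u,v)+10\delta_j\le2L_j$, so $H$ contains the edge $u'v'$. This proves the first claim.

Consequently, every pair with $L_j/2<d(u,v)\le L_j$ ends the scale with additive error at most $40\delta_j\le80\eps\,d(u,v)$. Closer pairs are covered by induction.
\end{proof}

\subsection{Counting the Hubs}

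In this subsection, we view each edge of $H$ as a segment, and extend $d_H$ to the interior points of edges. A \emph{metric tree} is a finite tree viewed in the same way, and $|T|$ denotes its total length. The following object is used only in the analysis.

\begin{definition}[Scaffold]
Let $H$ be the graph at the start of scale $j$, or the final graph if $j>J$. A \emph{scaffold} for scale $j$ consists of a metric tree $T$, a $1$-Lipschitz map $\pi$ from $T$ to $H$, and an \emph{anchor} $a(v)\in T$ for each $v\in X$, such that $d_H(v,\pi(a(v)))\le\delta_j$.
\end{definition}

The minimum spanning tree is a scaffold for every scale. Adding edges to $H$ preserves all the conditions. For any scaffold and all $u,v\in X$, at the start of scale $j$,
\begin{equation}\label{eq:anchor}
d(u,v)\le d_H(u,v)\le d_T(a(u),a(v))+2\delta_j .
\end{equation}

\begin{lemma}\label{lem:step}
Let $T$ be a scaffold for scale $j\le J$, and write $L=L_j$ and $\delta=\delta_j$. There is a scaffold $T'$ for scale $j+h+3$, with $|T'|\le|T|$, such that the following holds for $m=(|T|-|T'|)/\delta+1$. For every $\rho\in[5\delta,5L]$, every $\rho$-separated subset of $B_j$ has at most $530\,mL/\rho$ points.
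\end{lemma}

\begin{proof}
\textbf{Trimming.}
Root $T$ anywhere. Let $S$ be the subtree consisting of the root and all points that have a descendant at distance at least $L$. Put $\Delta_1=|T|-|S|$. Every point of $T$ is within distance $L$ of $S$.

Below each non-root leaf of $S$, a length of at least $L$ has been trimmed. So there are at most $\Delta_1/L$ such leaves. Call the root, the leaves, and the branch points of $S$ its \emph{corners}, and put $\kappa=2\Delta_1/L+1$. There are at most $\kappa$ corners, and they divide $S$ into at most $\kappa$ paths. If $S$ is a single point, we count it as one path.

For $v\in X$, let $s(v)$ be the point of $S$ nearest to $a(v)$. Call $v$ \emph{deep} if $d_T(a(v),s(v))>\delta$, and \emph{shallow} otherwise.

\textbf{Locating the stretched pairs.}
Let $P$ be a maximal subset of $\{s(u):u\in B_j\}$ whose points are more than $10L$ apart in $S$. For $p\in P$, let $D_p$ be the closed ball of radius $5L$ around $p$ in $S$. These balls are disjoint. We divide $P$ into three types.
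\begin{enumerate}
\item $D_p$ contains a corner. There are at most $\kappa$ such points.
\item $D_p$ contains no corner, but contains $s(w)$ for a deep vertex $w$. A trimmed path of length more than $\delta$ is then attached to $D_p$, so there are at most $\Delta_1/\delta$ such points.
\item All remaining points, which form a set $P_3$. For these, $D_p$ is a path of length $10L$ without corners.
\end{enumerate}

For each $p\in P_3$, fix a stretched pair $\{u,v\}$ with $s(u)=p$, and let $q_p=s(v)$. The vertex $u$ is shallow. Draw an arc from $p$ to another point $p'\in P_3$ if $q_p\in D_{p'}$. Every out-degree is at most one, so the underlying graph is $3$-colorable. Hence it has an independent set $P'$ of size at least $|P_3|/3$.

\textbf{Shortening.}
Starting from $S$, we process the points $p\in P'$ one at a time. Each step deletes an open segment inside $D_p$ and attaches a new segment from $p$ to $q_p$. By the independence of $P'$, when $p$ is processed, $q_p$ is still present, and no earlier step has deleted from or attached to $D_p$. Let $H^+$ be the graph at the end of scale $j$.

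Suppose first that $q_p\in D_p$. Then $v$ is also shallow. Since $\{u,v\}$ is stretched, \eqref{eq:anchor} gives
\[
d_S(p,q_p)\ \ge\ d_T(a(u),a(v))-2\delta\ >\ d(u,v)+36\delta .
\]
On the other hand, Lemma~\ref{lem:stretch} gives
\[
d_{H^+}(\pi(p),\pi(q_p))\ \le\ 2\delta+\bigl(d(u,v)+30\delta\bigr)+2\delta .
\]
We replace the segment between $p$ and $q_p$ by a new segment of length $d(u,v)+34\delta$, mapped onto a shortest path of $H^+$. This saves at least $2\delta$.

Suppose instead that $q_p\notin D_p$. Lemma~\ref{lem:stretch} gives
\[
d_{H^+}(\pi(p),\pi(q_p))\ \le\ 2\delta+(L+30\delta)+(\delta+L)\ \le\ 3L .
\]
The path from $p$ to $q_p$ in the current tree begins with a segment of length $5L$ inside $D_p$. We delete its interior and join $p$ to $q_p$ by a new segment of length $3L$, again mapped onto a shortest path. This saves $2L\ge2\delta$.

In both cases, nothing is attached to the deleted segment, and that segment lies on the cycle closed by the new one. So the result is again a tree. Let $T'$ be the final tree, and put $\Delta_2=|S|-|T'|$. Then $|P_3|\le\frac32\Delta_2/\delta$.

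The new anchor of $v$ is $s(v)$ if this point survives. Otherwise, it is the center $p$ of the ball containing $s(v)$, which survives. Its image is within distance $\delta+L+5L\le8L=\delta_{j+h+3}$ of $v$ in $H^+$. Thus $T'$ is a scaffold for scale $j+h+3$. Since $m=(\Delta_1+\Delta_2)/\delta+1$, we have
\[
\kappa\le m,\qquad |P|\le\kappa+\frac{\Delta_1}{\delta}+\frac{3\Delta_2}{2\delta}\le3m .
\]

\textbf{Counting.}
Let $U\subseteq B_j$ be $\rho$-separated. By \eqref{eq:anchor}, the anchors of its members are more than $3\delta$ apart in $T$. For each deep member, take the segment of length $\delta$ that runs from its anchor toward $S$. These segments are disjoint and were trimmed. Hence $U$ has at most $\Delta_1/\delta\le m$ deep members.

For shallow members $u$, the points $s(u)$ are more than $\rho-4\delta\ge\rho/5$ apart. Each lies within distance $10L$ of $P$, by the maximality of $P$. On each of the paths of $S$, the points within distance $10L$ of $P$ are covered by one interval at each end and one interval for each point of $P$ in the interior. In total, this gives at most $2\kappa+|P|\le5m$ intervals, each of length at most $20L$. Each contains at most $100L/\rho+1\le105L/\rho$ of the points $s(u)$. Therefore,
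\[
|U|\le m+525\,mL/\rho\le530\,mL/\rho. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:count}
There are numbers $m_0,\dots,m_J$ with
\[
\sum_j m_jL_j\le\Bigl(\frac{h+3}{\eps}+4\Bigr)\MST(X)
\]
such that, for every $\rho\in[5\delta_j,5L_j]$, every $\rho$-separated subset of $B_j$ has at most $530\,m_jL_j/\rho$ points.
\end{lemma}
\begin{proof}
Consider the scales in one residue class modulo $h+3$. Start with the minimum spanning tree, and apply Lemma~\ref{lem:step} to these scales in increasing order. At scale $j$, we have $m_jL_j=(|T|-|T'|)/\eps+L_j$. Within the class, the differences $|T|-|T'|$ sum to at most $\MST(X)$. There are $h+3$ classes. Finally, $\sum_jL_j\le2^{J+1}\le4\,\MST(X)$, because the diameter of $X$ is at most $\MST(X)$.
\end{proof}

\section{Rounding on Hubs}\label{sec:round}

\subsection{Algorithm}

The procedure $\textsc{HubRound}(X,r,\eps)$ returns nothing if $|X|=1$. Otherwise, it solves the relaxation on $X$, runs \textsc{Hubs}, and reroutes every edge of the fractional solution along a shortest path of $H$.

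It rounds up the resulting values on the edges of the initial spanning tree and stores them in an integer vector $z$. The rest of the solution is $\sum_jx^j$, where $x^j$ is supported on the edges first added to $H$ at scale $j$. The sum $z+\sum_jx^j$ will remain feasible throughout.

The scales are then processed one at a time. For scale $j$, put $\rho_i=5\delta_j2^i$ for $i=0,\dots,h$, so that $\rho_h=5L_j$. Let $N^0=N_j$, and let $N^{i}$ be a maximal $\rho_i$-separated subset of $N^{i-1}$. A \emph{level-$i$ edge} has both ends in $N^i$ and length at most $2L_j+4\rho_i$. For $i=0,\dots,h$, do the following.
\begin{enumerate}
\item Hold $z$ and the other scales fixed. Replace $x^j$ by a minimum-cost vertex of the polyhedron of vectors on level-$i$ edges that keep the sum feasible.
\item Move the integer part of $x^j$ into $z$.
\item If $i<h$, consider each edge $ab$ with remaining value $\theta\in(0,1)$. Let $a'$ and $b'$ be nearest points of $N^{i+1}$ to $a$ and $b$. Add one copy of $aa'$ and one of $bb'$ to $z$, and move the value $\theta$ from $ab$ to $a'b'$. Loops are ignored.
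\item If $i=h$, add one copy of each remaining edge to $z$, and set $x^j=0$.
\end{enumerate}
The procedure returns $z$.

\subsection{Cost Analysis}

\begin{lemma}\label{lem:round}
\textsc{HubRound} runs in polynomial time and returns a feasible integral solution of cost at most
$(1+80\eps)\LP_X(r)+O(h^2/\eps)\MST(X)$.
\end{lemma}
\begin{proof}
Replacing an edge by a path with at least the same value on each of its edges decreases no cut. So the initial rerouting and Step~3 preserve feasibility. The other steps clearly do as well.

By Lemma~\ref{lem:stretch}, the initial rerouting costs at most $(1+80\eps)\LP_X(r)$. Rounding up the tree edges adds at most $\MST(X)$.

Initially, $x^j$ is supported on level-$0$ edges. In Step~3, both $d(a,a')$ and $d(b,b')$ are at most $\rho_{i+1}$, so
\[
d(a',b')\le2L_j+4\rho_i+2\rho_{i+1}=2L_j+4\rho_{i+1}.
\]
Thus the current $x^j$ is always a feasible point in Step~1, and that step does not increase the cost.

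By Lemma~\ref{lem:sparse}, at most $2|N^i|$ edges remain after Step~2. Step~3 adds at most $4\rho_{i+1}=8\rho_i$ per edge. Step~4 adds at most $2L_j+4\rho_h\le8\rho_h$ per edge. Since $N^i$ is a $\rho_i$-separated subset of $B_j$, Lemma~\ref{lem:count} shows that level $i$ adds at most
\[
16\rho_i|N^i|\le 8480\,m_jL_j .
\]
Summing over the $h+1$ levels and over all scales gives $O(h^2/\eps)\MST(X)$.

We solve $O(h(J+1))$ linear programs. Their data consist of integers and entries of the initial rerouted solution, because scales already processed are integral. Hence all numbers have polynomial size.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mst}]
Apply Lemma~\ref{lem:round} with $X=V$, after decreasing $\eps$ by a constant factor to a power of two. If every positive requirement is at least $k$, dividing a feasible vector by $k$ shows that $\SF\le\LP/k$. If the demand pairs form a connected graph, then (R1) gives $\MST\le2\,\SF\le2\,\LP/k$. Choose $\eps=\Theta(\log k/\sqrt k)$.
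\end{proof}

\section{Clustering}\label{sec:cluster}

\subsection{Algorithm}

We use the following result of Bateni, Hajiaghayi, and Marx~\cite{BHM}, and recall its proof in the form we need.

\begin{lemma}[Prize-collecting clustering]\label{lem:pc}
Given a graph with nonnegative edge costs and vertex potentials $\phi_v\ge0$, one can find in polynomial time a forest $Z$ with $c(Z)\le2\sum_v\phi_v$ and the following property. Every connected subgraph $W$ has a set $Q$ of vertices such that $\sum_{v\in Q}\phi_v\le c(W)$ and all other vertices of $W$ lie in one component of $Z$.
\end{lemma}
\begin{proof}
Run the moat growing algorithm of~\cite{GW}. A component is active as long as one of its vertices has unspent potential, and such a vertex pays for the growth. At the end, repeatedly delete any edge that is the only forest edge leaving a component that was inactive at some time. The standard degree argument~\cite{GW} bounds the cost by twice the total growth, which is $2\sum_v\phi_v$.

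Let $Q$ consist of the vertices $v$ of $W$ such that $W$ crosses every moat paid for by $v$. The moats crossed by $W$ have total growth at most $c(W)$, so $\sum_{v\in Q}\phi_v\le c(W)$. A vertex $v$ of $W$ outside $Q$ pays for a moat that contains all of $W$. Every inactive component containing $v$ appears later, so it also contains $W$. Hence any two such vertices are joined by a forest path, and no inactive component separates them. No edge of that path is deleted.
\end{proof}

\begin{algorithm}[H]
\caption{Clustering}\label{alg:cluster}
\begin{algorithmic}[1]
\Procedure{Cluster}{$G,r,K,\eps$}
\State $x\gets$ an optimal solution of the relaxation
\State Compute the \emph{cores}: the equivalence classes of the relation $\lambda_x(u,v)\ge K$
\State Use (R1) to find a forest $F_1$ that connects each core; its trees are the \emph{blocks}
\State Contract each block $Y$, and give it potential $c(Y)/\eps$
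\State $Z\gets$ the forest of Lemma~\ref{lem:pc} in the contracted graph
\State \Return the vertex sets of the components of $(V,F_1\cup Z)$
\EndProcedure
\end{algorithmic}
\end{algorithm}

An isolated vertex of $F_1$ counts as a block of cost zero. The rest of this section proves the following lemma.

\begin{lemma}\label{lem:cluster}
Let $\mathcal X$ be the partition returned by \textsc{Cluster}, and let $r^-_{uv}=\max(r_{uv}-K,0)$. Then:
\begin{enumerate}
\item[(a)] every pair with $r^-_{uv}>0$ lies in one part;
\item[(b)] $\sum_{X\in\mathcal X}\MST(X)\le 6\,\LP/(\eps K)$;
\item[(c)] $\sum_{X\in\mathcal X}\LP_X(r^-)\le(1+\eps)\LP$.
\end{enumerate}
\end{lemma}

\subsection{Properties of Cores}

The construction in this subsection is used only in the analysis. View $x$ as a multigraph $G_0$ with even degrees, whose edges all have the same small weight. All cut values and counts below are measured in this weight.

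Take the tree of (R4) for $x$, and contract its edges of weight at least $K$. The nodes of the resulting tree are the cores. Root it, and number the cores $C_1,\dots,C_t$ so that children come before their parents.

For $i=1,\dots,t$, let $I_i$ be the set of edges of $G_{i-1}$ with both ends in $C_i$, and let $b_i$ be the weight of the edges leaving $C_i$. Obtain $G_i$ by deleting $I_i$, contracting $C_i$ to one vertex, and splitting off that vertex using (R3). These operations keep degrees even and do not decrease the connectivity between remaining vertices.

\begin{lemma}\label{lem:core}
For every $i$, we have $b_i<K$. If $A$ is a proper nonempty subset of $C_i$, then $I_i(\partial A)\ge b_i/2$, and $I_i(\partial A)\ge r_{uv}-K$ for all $u\in A$ and $v\in C_i\setminus A$.
\end{lemma}
\begin{proof}
For the root, $b_t=0$. For any other core, let $S$ be the union of $C_i$ and its descendants. Then $x(\partial S)<K$ by (R4). The set $S$ splits no core, so contracting a core does not change this cut, and splitting off does not increase it. In $G_{i-1}$, the remaining vertices of $S$ are exactly those of $C_i$. Hence $b_i<K$.

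Both $A$ and $C_i\setminus A$ separate two vertices of the core, so each has boundary at least $K$ in $G_{i-1}$. Their boundaries sum to $2I_i(\partial A)+b_i$. Thus $I_i(\partial A)\ge K-b_i/2\ge b_i/2$. The boundary of $A$ in $G_{i-1}$ is also at least $r_{uv}$, and at most $b_i$ of it leaves $C_i$. This gives the last claim.
\end{proof}

By undoing the splittings, we can represent each edge of $I_i$ as a \emph{route} between two vertices of $C_i$. A route is a sequence of edges of $G_0$, separated by \emph{jumps}. A jump goes from the end of one edge to the start of the next, within a single core. The \emph{length} of a route is the total length of its edges, so jumps are free. The construction gives three facts:
\begin{enumerate}
\item[(i)] Every edge of $G_0$ is used at most once over all routes of $I_1,\dots,I_t$.
\item[(ii)] A route of $I_i$ has jumps only in cores $C_\ell$ with $\ell<i$.
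\item[(iii)] The total weight of jump endpoints in $C_\ell$ is at most $b_\ell$.
\end{enumerate}
For (iii), each jump in $C_\ell$ comes from splitting off two of the edges that leave $C_\ell$ in $G_{\ell-1}$.

\subsection{Cost Analysis}

We first remove the jumps that a route makes outside its own part.

\begin{lemma}\label{lem:route}
Let $R$ be a route of $I_i$, and let $X\in\mathcal X$ contain $C_i$. There is a route $R'$ with the same ends that uses only vertices of $X$ and has length at most $1+\eps$ times that of $R$. Its jumps form a subset of the jumps of $R$, and its edges may be arbitrary edges of the metric.
\end{lemma}
\begin{proof}
Let $|R|$ be the length of $R$, and let $Y_0$ be the block containing $C_i$. Each jump stays in a block. So after contracting the blocks, $R$ becomes a connected subgraph that contains $Y_0$ and has cost at most $|R|$. Lemma~\ref{lem:pc} gives a set $Q$ of blocks with $\sum_{Y\in Q}c(Y)\le\eps|R|$.

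If $Y_0\in Q$, let $R'$ be the single edge between the ends of $R$. Its length is at most $c(Y_0)\le\eps|R|$.

Otherwise, every block outside $X$ that $R$ visits belongs to $Q$. Follow $R$ from its start. Upon reaching a vertex of such a block $Y$, take a direct edge to the last vertex of $R$ in $Y$, and continue from there. This edge has length at most $c(Y)$, and each block is treated at most once. The new route has length at most $(1+\eps)|R|$, and all its jumps lie in $X$. Finally, replace each maximal run of edges without a jump by a single edge. Both ends of this edge lie in $X$, and the length does not increase.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cluster}]
A pair with $r_{uv}>K$ lies in one core, which proves (a). The vector $x/K$ is feasible for the Steiner Forest relaxation that connects each core. Hence $c(F_1)\le2\,\LP/K$, and $c(F_1\cup Z)\le(1+2/\eps)c(F_1)$. This proves (b).

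For (c), fix a part $X$. Let $y^X$ consist of the edges of the routes $R'$ from Lemma~\ref{lem:route}, over all routes $R$ of the sets $I_i$ with $C_i\subseteq X$. By (i), we have $\sum_Xc(y^X)\le(1+\eps)\LP$. It remains to show that $y^X$ satisfies the requirements $r^-$ within $X$.

Start with the graph $W=\bigcup_{C_i\subseteq X}I_i$, in which each route is a single edge between its ends. It satisfies $r^-$ by Lemma~\ref{lem:core}. Consider the cores $C_\ell\subseteq X$ in \emph{decreasing} order of $\ell$, and open all jumps in $C_\ell$. Opening a jump from $a$ to $b$ replaces the edge $pq$ that represents the surrounding part of the route by the two edges $pa$ and $bq$. After all cores have been treated, $W$ equals $y^X$.

We claim that each round preserves feasibility. After the round for $C_\ell$, the edges of $I_\ell$ are still intact, by (ii). By (iii), the other edges of $W$ have endpoints in $C_\ell$ of total weight at most $b_\ell$. Let $A\subseteq X$ separate a pair $u,v$ with $r^-_{uv}>0$. This pair lies in one core. There are three cases.

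If $u,v\in C_\ell$, then $I_\ell$ alone provides the required capacity across $A$, by Lemma~\ref{lem:core}.

If $u,v\notin C_\ell$ and $A$ does not split $C_\ell$, then the two ends of each opened jump lie on the same side of $A$. Opening these jumps does not decrease the cut.

Finally, suppose $u,v\notin C_\ell$ and $A$ splits $C_\ell$. One of the two sides of $C_\ell$ contains endpoints of edges outside $I_\ell$ of total weight at most $b_\ell/2$. Move this side across the cut, obtaining a set $A'$. This set still separates $u$ from $v$, and it does not split $C_\ell$. By Lemma~\ref{lem:core} and the previous case,
\[
W(\partial A)\ \ge\ W(\partial A')-b_\ell/2+I_\ell(\partial A)\ \ge\ W(\partial A')\ \ge\ r^-_{uv}.
\]
Thus $y^X$ is feasible, and (c) follows.
\end{proof}

\section{Approximation for Generalized Steiner Network: Proofs of Theorems~\ref{thm:main} and~\ref{thm:hybrid}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
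Consider Algorithm~\ref{alg:main}. The $K$ copies of $F_0$ give connectivity $K$ to every pair with a positive requirement. By Lemma~\ref{lem:cluster}(a) and Lemma~\ref{lem:round}, the calls to \textsc{HubRound} give connectivity $r^-_{uv}$. Their sum is therefore feasible.

By Lemma~\ref{lem:round} and Lemma~\ref{lem:cluster}(b,c), its cost is at most
\[
2K\cdot\SF+(1+80\eps)(1+\eps)\LP+O\Bigl(\frac{h^2}{\eps}\Bigr)\cdot\frac{6\,\LP}{\eps K}.
\]
Since $K=\eps^{-3}h^2$, this is $(1+O(\eps))\LP+2\eps^{-3}h^2\,\SF$. Decreasing $\eps$ by a constant factor gives the first claim. Multiplicities are stored in binary, so the running time is polynomial in the input size and $h$.

If every positive requirement is at least $k$, then $\SF\le\LP/k$. Choosing $\eps=\Theta(k^{-1/4}\sqrt{\log k})$ gives the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hybrid}]
Suppose every positive requirement is either $1$ or at least $k\ge4$. Call the corresponding pairs \emph{low} and \emph{high}. Let $1+\eta$ be the factor of Theorem~\ref{thm:main} for positive requirements at least $k/2$. Then $\eta\to0$ as $k\to\infty$.

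Write an optimal solution as $B+C$, where $B$ consists of its bridges. Let $\gamma=c(C)/\OPT$. No bridge separates a high pair, so $C$ alone satisfies all high pairs. We compute two solutions and return the cheaper one.

\emph{First solution.} Apply (R2) with requirement $1$ for the low pairs and $\lfloor r_{uv}/2\rfloor$ for the high pairs. The vector $B+\frac12C$ is feasible for this instance. Indeed, a cut that separates a low pair contains a bridge or at least two edges of $C$. So this step costs at most $2c(B)+c(C)$.

Next, apply Theorem~\ref{thm:main} with requirement $\lceil r_{uv}/2\rceil$ for the high pairs only. The vector $\frac{k+1}{2k}C$ is feasible for that instance. The sum of the two outputs satisfies all requirements, and its cost is at most
\[
2c(B)+c(C)+(1+\eta)\tfrac{k+1}{2k}c(C)\ \le\ \bigl(2-\tfrac\gamma2+\eta+\tfrac1k\bigr)\OPT .
\]

\emph{Second solution.} Apply (R5) to the low pairs and Theorem~\ref{thm:main} to the high pairs. The total cost is at most $(1.994+\gamma+\eta)\OPT$.

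Average the two bounds with weights $\frac23$ and $\frac13$. The terms in $\gamma$ cancel, so the cheaper solution costs at most $(1.998+\eta+1/k)\OPT$. Choose $k_0$ so that $\eta+1/k\le0.001$ for $k=k_0$.
\end{proof}

The same proof turns any $\alpha$-approximation for Steiner Forest with $1\le\alpha<2$ into a factor of $(4+\alpha)/3+o(1)$ as $k\to\infty$. In particular, the result of~\cite{AGHJM} already suffices to go below $2$.

\appendix
\section{Tight Examples and Counterexamples}\label{app}

Both examples use a cycle on $n$ vertices, with the same odd requirement $k$ for every pair. Any two positions on the cycle define a cut.

\subsection{Necessity of the Additive Term}

Let every edge have cost $1$. Then $\LP=kn/2$ and $\SF=n/2$. In an integral solution, at most one edge is bought fewer than $(k+1)/2$ times. Hence
\[
\OPT\ge(k+1)(n-1)/2=\LP+(1-o(1))\SF
\]
as $n\to\infty$. So the additive term in Theorem~\ref{thm:main} cannot be removed, and the integrality gap is at least $1+1/k$.

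\subsection{Necessity of Parallel Copies}

Suppose now that each edge can be bought at most once. At each position of the cycle, place $(k-1)/2$ edges of cost $0$ and one edge of cost $1$. Taking all free edges and half of each other edge is fractionally feasible and costs $n/2$. An integral solution can omit at most one edge of cost $1$, so it costs at least $n-1$. Without parallel copies, the integrality gap therefore tends to $2$ for every odd $k$.

\begin{thebibliography}{AGHJM25}

\bibitem[ADDJS93]{ADDJS} I.~Alth\"ofer, G.~Das, D.~Dobkin, D.~Joseph, and J.~Soares. On sparse spanners of weighted graphs. \emph{Discrete Comput. Geom.} 9, 1993.

\bibitem[AGHJM25]{AGHJM} A.~Ahmadi, I.~Gholami, M.~Hajiaghayi, P.~Jabbarzade, and M.~Mahdavi. Breaking a long-standing barrier: $2-\eps$ approximation for Steiner Forest. FOCS 2025. arXiv:2504.11398.

\bibitem[AKR95]{AKR} A.~Agrawal, P.~Klein, and R.~Ravi. When trees collide: An approximation algorithm for the generalized Steiner problem on networks. \emph{SIAM J. Comput.} 24, 1995.

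\bibitem[BHM11]{BHM} M.~Bateni, M.~Hajiaghayi, and D.~Marx. Approximation schemes for Steiner forest on planar graphs and graphs of bounded treewidth. \emph{J. ACM} 58, 2011.

\bibitem[CS08]{CS} C.~Chekuri and F.~B. Shepherd. Approximate integer decompositions for undirected network design problems. \emph{SIAM J. Discrete Math.} 23, 2008.

\bibitem[CW18]{CW} S.~Chechik and C.~Wulff-Nilsen. Near-optimal light spanners. \emph{ACM Trans. Algorithms} 14, 2018.

\bibitem[FKK26]{FKK} C.-H. Fu, N.~Klein, and Z.~K. Koh. From fractional 3-edge-connectivity to 2-edge-connectivity. arXiv:2612.04536, 2026.

\bibitem[GB93]{GB} M.~X. Goemans and D.~J. Bertsimas. Survivable networks, linear programming relaxations and the parsimonious property. \emph{Math. Programming} 60, 1993.

\bibitem[GH61]{GH} R.~E. Gomory and T.~C. Hu. Multi-terminal network flows. \emph{J. SIAM} 9, 1961.

\bibitem[GT25]{GT} A.~Gupta and V.~Traub. Steiner Forest: A simplified better-than-2 approximation. arXiv:2511.18460, 2025.

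\bibitem[GW95]{GW} M.~X. Goemans and D.~P. Williamson. A general approximation technique for constrained forest problems. \emph{SIAM J. Comput.} 24, 1995.

\bibitem[HK26]{HK} F.~Hommelsheim and J.~Kollenberg. Breaking the factor-two barrier for bounded-cost weighted two-edge-connected spanning subgraph. arXiv:2612.07810, 2026.

\bibitem[HKZ24]{HKZ} D.~E. Hershkowitz, N.~Klein, and R.~Zenklusen. Ghost value augmentation for $k$-edge-connectivity. STOC 2024.

\bibitem[Jai01]{Jain} K.~Jain. A factor 2 approximation algorithm for the generalized Steiner network problem. \emph{Combinatorica} 21, 2001. Preliminary version in FOCS 1998.

\bibitem[Kar99]{Kar} D.~R. Karger. Random sampling in cut, flow, and network design problems. \emph{Math. Oper. Res.} 24, 1999.

\bibitem[KKOZ22]{KKOZ} A.~R. Karlin, N.~Klein, S.~Oveis Gharan, and X.~Zhang. An improved approximation algorithm for the minimum $k$-edge connected multi-subgraph problem. STOC 2022.

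\bibitem[Lov76]{Lov} L.~Lov\'asz. On some connectivity properties of Eulerian graphs. \emph{Acta Math. Acad. Sci. Hungar.} 28, 1976.

\bibitem[LS23]{LS} H.~Le and S.~Solomon. A unified framework for light spanners. STOC 2023.

\bibitem[Pri10]{Pri} D.~Pritchard. $k$-edge-connectivity: Approximation and LP relaxation. WAOA 2010.

\end{thebibliography}
\end{document}
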